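\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Dt}{\widetilde\Delta}
\newcommand{\gt}{\widetilde g}
\DeclareMathOperator*{\Res}{Res}

\title{Juhl's recursive formula for $Q$-curvature by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Juhl's recursive formula for Branson's
$Q$-curvature of order eight, and at the same time for $Q$-curvatures
of all orders. Starting from the definition of the GJMS operators, we
obtain the formula from the partial fraction expansion of one rational
function. The proof uses no residue families, no self-adjointness and
no combinatorial identities, and it treats the critical dimension
together with all the others.
\end{abstract}

\maketitle

\section{Introduction}

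Let $(M,g)$ be a Riemannian or pseudo-Riemannian manifold of dimension
$n\ge3$, and let $\Delta=\operatorname{div}\operatorname{grad}$. Call
an integer $N\ge1$ \emph{admissible} if $n$ is odd or $2N\le n$. For
admissible $N$, let $P_{2N}=\Delta^N+\cdots$ be the GJMS operator and
$Q_{2N}$ Branson's $Q$-curvature. Their definitions are recalled in
Section~\ref{sec:def}. Let $r^{-2}(dr^2+g_r)$ be the
Poincar\'e--Einstein metric in normal form relative to $g$
\cite{FGbook}, and put
\[
v=\Big(\frac{\det g_r}{\det g}\Big)^{1/2},\qquad
w=\sqrt v=1+w_2r^2+w_4r^4+\cdots .
\]
A \emph{composition} is a list $I=(I_1,\dots,I_l)$ of positive
integers. Put $|I|=I_1+\dots+I_l$ and
\[
m_I=(-1)^{l-1}\,|I|!\,(|I|-1)!\,
\prod_{j=1}^{l}\frac1{I_j!\,(I_j-1)!}\,
\prod_{j=1}^{l-1}\frac1{I_j+I_{j+1}} .
\]

\begin{theorem}[Juhl]
For every admissible $N$,
\begin{equation}\label{eq:main}
\sum_{|I|=N}(-1)^{I_l}\,m_I\,P_{2I_1}\cdots P_{2I_{l-1}}(Q_{2I_l})
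=N!\,(N-1)!\,2^{2N}w_{2N}.
\end{equation}
In particular, in dimension $n=8$ and in every dimension $n>8$,
\begin{equation}\label{eq:Q8}
\begin{split}
Q_8={}&-3P_2(Q_6)-3P_6(Q_2)+9P_4(Q_4)+8P_2P_4(Q_2)\\
&-12P_2^2(Q_4)+12P_4P_2(Q_2)-18P_2^3(Q_2)+3!\,4!\,2^8w_8 .
\end{split}
\end{equation}
\end{theorem}

Formula \eqref{eq:Q8} is the main result of \cite{J8} (Theorem 1.1 for
$n=8$, Theorem 1.2 for $n\ge8$). It is the case $N=4$ of
\eqref{eq:main}, because
\[
\begin{array}{c|cccccccc}
I&(4)&(1,3)&(3,1)&(2,2)&(1,2,1)&(1,1,2)&(2,1,1)&(1,1,1,1)\\ \hline
m_I&1&-3&-3&-9&8&12&12&-18
\end{array}
\]

\subsection*{Previous proofs}
I know of two approaches for general metrics.

\emph{Juhl's approach} uses his theory of residue families. It rests
on their factorization identities and on a vanishing theorem for their
constant terms, the $Q$-curvature polynomials. He proved
\eqref{eq:Q8} this way in \cite{J8}. In \cite{Jrec} he proved
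\eqref{eq:main} by adding a computation with Stirling numbers and, for
even $n$ with $2N\le n<4N$, a continuation in the dimension.

\emph{Fefferman and Graham} \cite{FG} avoid residue families and start
from the ambient definition of $P_{2N}$. Theirs is the most direct
earlier proof that I know. After conjugating the ambient Laplacian by
$w$, they take two substantial combinatorial steps. First they prove
Juhl's \emph{explicit} formulas \cite{Jex}, through an identity
established with generating functions and Jacobi polynomials
\cite[\S3]{FG}. Then they invert the explicit formulas, using a
summation lemma of Krattenthaler \cite[\S4]{FG}.

For the special case of the M\"obius spheres there is also a proof by
hypergeometric summation, due to Juhl and Krattenthaler \cite{JK}.

\subsection*{What is new}
The theorem is Juhl's; the contribution here is the proof in
Section~\ref{sec:proof}. We write the ambient Laplacian in terms of
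operators
\[
L_{a,b}=(\theta-a)(\theta-b)+V
\]
and solve one inhomogeneous equation for $L_{a,b}$ by power series.
The obstruction to solving it is a rational function of the
parameters. The evident symmetry $L_{a,b}=L_{b,a}$ identifies its
residues with GJMS operators applied to lower obstructions. This gives
the recursion \eqref{eq:key} below, whose iteration is
\eqref{eq:main}. Each composition occurs exactly once, with its
coefficient already in product form, so there is no sum to evaluate.

This argument replaces both combinatorial sections of \cite{FG}, and it
does not pass through the explicit formulas. It uses no result of
\cite{J8,Jrec,Jex,FG}. The only facts we quote are the ambient
definitions \eqref{eq:P} and \eqref{eq:Q}.

Several ideas are borrowed. Section~\ref{sec:def} is known material,
proved here for completeness: the conjugation by $w$ and the source
term $\theta w$ come from \cite[\S2]{FG}, and the description of $P$
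and $Q$ as obstructions goes back to \cite{GJMS,FH}. The plan of
determining a function of a parameter from special points, and then
reading off its behaviour at infinity, is Juhl's. Our $Y_N$ plays the
role of his $Q$-curvature polynomial; compare \eqref{eq:closed} with
\cite[Remark 2.1]{Jrec}. The observation that a residue of a series
solution is again a solution, with a shifted leading exponent, is
classical. It underlies Gasymov's inverse spectral theory for the
potentials $\sum_{k\ge1}c_ke^{ikx}$ \cite{Ga} (see also
\cite[\S1]{Ve}), which suggested the present argument.

\section{The definitions, in terms of power series}\label{sec:def}

We regard $g_r$ as a formal power series in $r^2$. For even $n$ we fix
any choice of the coefficients that the Einstein condition leaves
undetermined, and we omit logarithmic terms. (The coefficient of
$r^n\log r$ is trace-free, so these do not affect $w$ through order
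$r^n$.) The ambient metric is
\[
\gt=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_r,\qquad \rho=-r^2/2,\quad t>0 .
\]
Let $\Dt$ be its Laplacian, and let $|_M$ denote restriction to
$\rho=0$, $t=1$. The GJMS operators are defined by
\begin{equation}\label{eq:P}
P_{2N}f=\Dt^N\big(t^{N-n/2}\tilde f\,\big)\big|_M ,
\end{equation}
where $\tilde f(x,\rho)$ is any extension of $f\in C^\infty(M)$. The
result does not depend on the extension \cite[Proposition 2.1]{GJMS}.

For $2N\ne n$ the $Q$-curvature is defined by
$P_{2N}1=(-1)^N(\frac n2-N)Q_{2N}$. For $2N=n$, Branson \cite{Br}
defines it by continuation in the dimension, and the standard ambient
form of this definition is $(-1)^NQ_{2N}=-\Dt^N(\log t)|_M$
\cite[\S2.2]{FH}. (The Laplacian in \cite{FH} has the opposite sign.)
Thus in all cases
\begin{equation}\label{eq:Q}
(-1)^NQ_{2N}=\Dt^Nh_{N-n/2}\big|_M,\qquad
h_\gamma=\begin{cases}-t^\gamma/\gamma,&\gamma\ne0,\\
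-\log t,&\gamma=0.\end{cases}
\end{equation}

Put $s=r^2/4=-\rho/2$ and $\theta=s\,\partial_s$. In the coordinates
$(t,s,x)$ we have $\gt^{tt}=0$, $\gt^{ts}=-1/(2t)$ and
$\gt^{ss}=s/t^2$, and the volume density is
$2t^{n+1}w^2|\det g|^{1/2}$. So for real $\gamma$ and for $\varphi$
independent of $t$,
\begin{equation}\label{eq:lap}
\Dt(t^\gamma\varphi)=\frac{t^{\gamma-2}}{s}
\Big[\theta^2\varphi-\Big(\gamma+\frac n2\Big)\theta\varphi
+\frac{\theta w}{w}\,(2\theta\varphi-\gamma\varphi)
+s\,\Delta_{g_r}\varphi\Big].
\end{equation}
Define
\[
L_{a,b}=(\theta-a)(\theta-b)+V,\qquad
V\psi=s\,w\,\Delta_{g_r}\Big(\frac{\psi}{w}\Big)
-\frac{\theta^2w-\frac n2\,\theta w}{w}\,\psi .
\]
All we need to know about $V$ is that $V=\sum_{j\ge1}s^jV_j$, where the
$V_j$ are linear operators on $C^\infty(M)$ that do not depend on $a$
or $b$. From \eqref{eq:lap} we get
\begin{equation}\label{eq:conj}
\Dt\Big(t^\gamma\frac{\psi}{w}\Big)
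=\frac{t^{\gamma-2}}{sw}\,L_{\gamma+n/2,\,0}\,\psi,
\qquad\qquad
\Dt h_\gamma=\frac{t^{\gamma-2}}{sw}\,\theta w .
\end{equation}
The first identity is the Leibniz rule for $\psi=w\varphi$. The second
is the case $\varphi=1$ of \eqref{eq:lap}; for $\gamma=0$,
differentiate that case with respect to $\gamma$.

Finally, normalize
\[
p_N=\frac{P_{2N}}{N!\,(N-1)!},\qquad
q_N=\frac{(-1)^NQ_{2N}}{N!\,(N-1)!}.
\]

\begin{lemma}
Let $N$ be admissible, let $\psi,u\in C^\infty(M)[[s]]$, and let
$f,c\in C^\infty(M)$.
\begin{enumerate}
\item[(a)] If $0\le k<N$, $\psi=fs^k+O(s^{k+1})$ and
$L_{N,k}\psi=cs^N+O(s^{N+1})$, then $c=(N-k)\,p_{N-k}f$.
\item[(b)] If $u=O(s)$ and $\theta w+L_{N,0}u=cs^N+O(s^{N+1})$, then
$c=Nq_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L_{N,k}\circ s^k=s^kL_{N-k,0}$, we may assume $k=0$ in (a). Let
$\gamma=N-n/2$. Put $H=t^\gamma\psi/w$ in case (a), and
$H=h_\gamma+t^\gamma u/w$ in case (b). By \eqref{eq:P} and
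\eqref{eq:Q}, $\Dt^NH|_M$ equals $P_{2N}f$ in case (a). It equals
$(-1)^NQ_{2N}$ in case (b), because $u/w$ extends the zero function.

On the other hand, \eqref{eq:conj} shows in both cases that
\[
\Dt^jH=\frac{t^{\gamma-2j}}{w}\big(c_js^{N-j}+O(s^{N-j+1})\big),
\qquad 1\le j\le N,
\]
with $c_1=c$ and $c_{j+1}=j(N-j)c_j$. Indeed, the step from $j$ to
$j+1$ applies $s^{-1}L_{N-2j,0}$ to the series in parentheses, and
$(\theta-N+2j)\,\theta\,s^{N-j}=j(N-j)s^{N-j}$. Hence
$\Dt^NH|_M=(N-1)!^2\,c$, which gives both claims.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

Write $F=\theta w=\sum_{j\ge1}F_js^j$, so that $F_j=j\,4^jw_{2j}$. We
solve $F+L_{a,b}u=0$ term by term. That is, we define $R_j=R_j(a,b)$
and $u_j=u_j(a,b)$ for $j\ge1$ by
\begin{equation}\label{eq:rec}
R_j=F_j+\sum_{i=1}^{j-1}V_{j-i}u_i,\qquad
u_j=-\frac{R_j}{(a-j)(b-j)} .
\end{equation}
Each of these is a finite linear combination of functions on $M$ with
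coefficients rational in $a$ and $b$. The recursion is symmetric in
$a$ and $b$, so
\begin{equation}\label{eq:sym}
R_j(a,b)=R_j(b,a).
\end{equation}

Let $N$ be admissible, take $(a,b)=(N,z)$, and put
$u(z)=\sum_{j=1}^{N-1}u_j(N,z)s^j$. By construction,
\begin{equation}\label{eq:obs}
F+L_{N,z}\,u(z)=R_N(N,z)\,s^N+O(s^{N+1}).
\end{equation}
Step $j$ of \eqref{eq:rec} divides by $(N-j)(z-j)$. So for $j<N$, the
function $u_j(N,z)$ has at most simple poles, at $z=1,\dots,j$, and
vanishes at $z=\infty$. Therefore
\[
Y_N(z):=\frac{R_N(N,z)}{Nz}
\]
has at most simple poles, at $z=0,1,\dots,N-1$, and
\begin{equation}\label{eq:inf}
\lim_{z\to\infty}zY_N(z)=F_N/N .
\end{equation}

\medskip\noindent
\emph{The residue at $z=0$.} Part (b) of the Lemma, applied to
\eqref{eq:obs} at $z=0$, gives $R_N(N,0)=Nq_N$. So
$\Res_{z=0}Y_N=q_N$.

\medskip\noindent
\emph{The residue at $z=k$, for $1\le k<N$.} Let
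$\psi=\Res_{z=k}u(z)$. The pole is at most simple and $L_{N,z}$ is
polynomial in $z$. So taking residues in \eqref{eq:rec} and
\eqref{eq:obs} gives
\[
\psi=-\frac{R_k(N,k)}{N-k}\,s^k+O(s^{k+1}),\qquad
L_{N,k}\psi=\Big(\Res_{z=k}R_N(N,z)\Big)s^N+O(s^{N+1}).
\]
By part (a) of the Lemma and the symmetry \eqref{eq:sym},
\[
\Res_{z=k}R_N(N,z)=-p_{N-k}R_k(N,k)=-p_{N-k}R_k(k,N).
\]
Dividing by $Nk$ gives $\Res_{z=k}Y_N=-p_{N-k}Y_k(N)$.

\medskip\noindent
\emph{Conclusion.} Since $Y_N$ vanishes at infinity, its partial
fraction expansion is
\begin{equation}\label{eq:key}
\boxed{\;Y_N(z)=\frac{q_N}{z}
-\sum_{k=1}^{N-1}\frac{p_{N-k}\,Y_k(N)}{z-k}\;}
\end{equation}
By induction on $N$, it follows that
\begin{equation}\label{eq:closed}
Y_N(z)=\sum_{|I|=N}\frac{(-1)^{l-1}}{z-N+I_1}\cdot
\frac{p_{I_1}\cdots p_{I_{l-1}}\,q_{I_l}}
{(I_1+I_2)\cdots(I_{l-1}+I_l)} .
\end{equation}
Indeed, $q_N/z$ is the term $I=(N)$. Every other composition of $N$ is
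uniquely of the form $I=(N-k,J)$ with $|J|=k$. The term of $Y_k(N)$
indexed by $J$ has first denominator $N-k+J_1$, which is $I_1+I_2$.

Multiply \eqref{eq:closed} by $z$ and let $z\to\infty$. By
\eqref{eq:inf},
\begin{equation}\label{eq:final}
\frac{F_N}{N}=\sum_{|I|=N}(-1)^{l-1}
\frac{p_{I_1}\cdots p_{I_{l-1}}\,q_{I_l}}
{(I_1+I_2)\cdots(I_{l-1}+I_l)} .
\end{equation}
The left side is $2^{2N}w_{2N}$. Multiplying by $N!\,(N-1)!$ gives
\eqref{eq:main}, and $N=4$ gives \eqref{eq:Q8}. \qed

\section{Juhl's other three formulas}

This section is not needed for the theorem. It shows that the same
argument gives the three companion formulas of \cite{Jex}, which are
Theorems 1.1--1.3 of \cite{FG}. Put
$\mathcal M_{2N}=(N-1)!^2\,V_N$. These operators have order at most
two, and they are Juhl's building blocks.

\emph{The recursive formula for GJMS operators.}
Up to \eqref{eq:final}, the choice $F=\theta w$ was used only to
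identify $R_N(N,0)$. Take instead $F=Vf$ with $f\in C^\infty(M)$. Then
$F+L_{N,0}u=L_{N,0}(f+u)$, so part (a) of the Lemma gives
$R_N(N,0)=Np_Nf$. Hence \eqref{eq:final} holds with $F_N=V_Nf$ and
with $p_jf$ in place of $q_j$. That is,
\[
\mathcal M_{2N}=\sum_{|I|=N}m_I\,P_{2I_1}\cdots P_{2I_l}.
\]

\emph{The explicit formulas.}
At $(a,b)=(N,0)$ the recursion \eqref{eq:rec} has
$u_j=R_j/(j(N-j))$. Repeated substitution gives
\[
(N-1)!^2\,R_N(N,0)=(N-1)!^2\sum_{0<k_1<\dots<k_l=N}
\frac{V_{k_l-k_{l-1}}\cdots V_{k_2-k_1}F_{k_1}}
{\prod_{i=1}^{l-1}k_i(N-k_i)} .
\]
For $F_k=V_kf$ the left side is $P_{2N}f$. For $F_k=k\,4^kw_{2k}$ it
is $(-1)^NQ_{2N}$. These are Juhl's explicit formulas for $P_{2N}$ and
$Q_{2N}$.

\end{document}
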